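# On spaces and diagrams determined by their Π-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected space is a retract of a space $X$ for which Whitehead's theorem holds without a map: each isomorphism of Π-algebras $\pi_*X\cong\pi_*Z$ is induced by a homotopy equivalence, unique up to homotopy. There is a corresponding result for arbitrary diagrams. We also show that the functor $\pi_*$ has exactly one realization. It follows that every problem of rectifying a homotopy-commutative diagram is equivalent to the problem of realizing a diagram of Π-algebras, with the same space of solutions.

## 1 Introduction

Whitehead's theorem recognizes an equivalence by its effect on homotopy groups, but one must first supply the map. An abstract isomorphism is usually not enough, even if it respects all primary operations. For instance, the fifth Postnikov section of $\mathbb{CP}^2$ cannot be distinguished in this way from $K(\mathbb Z,2)\times K(\mathbb Z,5)$. The missing information is usually described by higher order invariants. Our aim is to show that all of it is determined by the primary operations of a larger space.

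### 1.1 Realizations of Π-algebras

A *Π-algebra* is a graded group with the structure carried by the homotopy groups of a space: compositions, Whitehead products and the action of $\pi_1$. Blanc, Dwyer and Goerss [BDG] analyzed the realizations of a Π-algebra by means of André–Quillen cohomology (see also Pstrągowski [Ps]). Blanc, Johnson and Turner [BJT1] extended this to diagrams.

These theories give a sufficient condition for a realization to be unique, but the relevant cohomology groups can seldom be computed. The familiar uniquely realizable Π-algebras are very special. They include those of aspherical spaces, of wedges of spheres, and of simply connected spaces with homotopy in two consecutive degrees (see Frankland [Fr]).

### 1.2 Uniqueness question

Call a space $X$ *Π-rigid* if, for every space $Z$, each isomorphism of Π-algebras $\pi_*X\to\pi_*Z$ is induced by exactly one pointed homotopy class of maps $X\to Z$. Such a map is an equivalence. How complicated can a Π-rigid space be?

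Our main result says that, up to retracts, there is no restriction.

**1.3 Theorem** (Theorem 4.1). *Every connected space is a retract of a Π-rigid space. More generally, every diagram of connected spaces is a retract of a diagram $X$ of Π-rigid spaces such that any realization of $\pi_*X$ is equivalent to $X$ as a diagram of unpointed spaces.*

Thus for every $Y$ there is a realizable Π-algebra all of whose realizations contain $Y$ as a retract, with all its $k$-invariants, Massey products and Toda brackets.

### 1.4 Rectification

A rectification of a homotopy-commutative diagram $F$ realizes the diagram of Π-algebras $\pi_*F$. However, $\pi_*F$ remembers neither the homotopy types nor the homotopy classes in $F$. The general relation between the two problems was left open in [BJT1, 1.9]. We show that the first is always an instance of the second, for a larger indexing category.

**1.5 Theorem** (Theorems 5.1 and 5.2). *The space of functorial realizations of $\pi_*$ is contractible. Consequently, for every homotopy-commutative diagram $F$ there is a diagram of Π-algebras which is realizable if and only if $F$ is rectifiable. Its space of realizations is the space of all systems of coherent homotopies for chosen representatives of the maps of $F$.*

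### 1.6 Related work

Obstructions to rectification were constructed by Dwyer, Kan and Smith [DKS], and compared with higher homotopy operations in [BJT2]. Baues and Blanc [BB] and Blanc, Johnson and Turner [BJT3] expressed the obstructions to realizing a Π-algebra in these terms. Theorem 1.5 goes in the opposite direction.

In stable homotopy theory, Freyd's generating hypothesis [Fy] would imply that finite spectra are determined by their homotopy modules. To our knowledge it remains open, although Ma and Xu [MX] have disproved its algebraic analogue. We prove nothing about it. Our Π-rigid spaces are infinite-dimensional and have large fundamental groups, and we do not know whether Theorem 1.3 has a finite or a simply connected version.

Several of our tools are adapted from elsewhere. Storing a homotopy type in a fundamental group goes back to Kan and Thurston [KT]. Construction 3.7 is a form of Davis's reflection group trick [Da], and Construction 3.4 imitates a centralizing HNN extension [HNN]. Lemma 2.2 uses Steenrod operations in the manner of Carlsson [Ca]. That a first obstruction passes to retracts is familiar from Benson, Krause and Schwede [BKS]. Toda brackets also play a central role in Schwede's rigidity theorem [Sc].

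### 1.7 Notation and conventions

Unless otherwise stated, a *space* is a pointed connected CW homotopy type. We write $\mathcal T$ for the $\infty$-category of spaces, and $\mathbb D$ for a small category. Coherent $\mathbb D$-diagrams are equivalent to strict ones [Lu, 4.2.4.4], and we pass between them freely. Fibers and colimits of spaces are homotopy fibers and colimits.

A *pointed family* is a fibration with a section. Those with fiber $W$ are classified by maps to $B\mathrm{Aut}_*(W)$.

We use two facts from Toda [To]. For each odd prime $p$ there is an element $\alpha_1\in\pi_{2p}S^3$ of order $p$, whose suspensions are detected by $P^1$. The sixth stable stem has no $3$-torsion.

### 1.8 Organization

In Section 2 we construct a finite complex whose Π-algebra forces a $k$-invariant to be non-zero. Section 3 describes two ways of enlarging a space. These are combined in Section 4 to prove Theorem 1.3. Section 5, which depends only on Section 2, treats rectification.

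## 2 A forced $k$-invariant

Both main proofs produce a map which has the desired effect on each homotopy group up to a scalar. Here we show how to ensure that these scalars equal $1$.

### 2.1 A homotopy action

Let
$$W=S^{12}\vee S^{15}\vee S^{18}\vee S^{21},$$
with inclusions $\iota_a\in\pi_{12+3a}W$ for $0\le a\le 3$. For $j=1,2,3$, let $\gamma_j$ be the self-equivalence of $W$ given by
$$\gamma_j(\iota_j)=\iota_j+\iota_{j-1}\circ\alpha_1,\qquad \gamma_j(\iota_a)=\iota_a\quad(a\ne j),$$
where $\alpha_1$ is the class of order $3$. Each $\gamma_j$ is the suspension of a self-equivalence. Since $\alpha_1\circ\alpha_1=0$ in these dimensions, they commute up to homotopy. They therefore define a homomorphism
$$\rho\colon\mathbb Z^3\to\pi_0\mathrm{Aut}_*(W).$$

Give the torus $\mathbb T=B\mathbb Z^3$ its standard cell structure. The next lemma reflects the non-vanishing of the Toda bracket $\langle\alpha_1,\alpha_1,\alpha_1\rangle$.

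**2.2 Lemma.** *There is no pointed family over $\mathbb T$ with fiber $W$ and monodromy $\rho$.*

*Proof.* Suppose there is one, and let $Q$ be the quotient of its total space by the section. The skeleta of $\mathbb T$ filter $Q$, with
$$Q_k/Q_{k-1}\simeq\bigvee_{S\subseteq\{1,2,3\},\ |S|=k}\Sigma^kW.$$
Stably, the connecting map to $\Sigma(Q_{k-1}/Q_{k-2})$ is given by the cellular boundary of the universal cover of $\mathbb T$. Its component from $S$ to $S\smallsetminus\{j\}$ is $\pm(\gamma_j-1)$.

Thus $Q$ has one cell of dimension $12+3a+|S|$ for each pair $(a,S)$. For dimension reasons, a cellular differential must preserve $a$ and lower $|S|$ by one. It then vanishes, since $\gamma_j$ acts trivially on $H_*W$. So the cells give a basis $u_{a,S}$ of $\widetilde H^*(Q;\mathbb F_3)$.

For $0\le k\le3$, the basis elements in degree $12+4k$ are those with $a=|S|=k$. Hence $P^1$ can be computed on them in the quotients $Q_{k+1}/Q_{k-1}$. This gives
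$$P^1u_{0,\emptyset}=\pm u_{1,\{1\}},\qquad P^1u_{1,\{1\}}=\pm u_{2,\{1,2\}},\qquad P^1u_{2,\{1,2\}}=\pm u_{3,\{1,2,3\}},$$
contradicting the relation $(P^1)^3=0$. ∎

### 2.3 The complex $E$

Let $B$ be the $2$-skeleton of $\mathbb T$, and let $\omega\in\pi_2B$ be the attaching map of the top cell. Since $B$ is $2$-dimensional, there is a pointed family $(W_b)_{b\in B}$ with fiber $W$ and monodromy $\rho$. Let $E$ be its total space and $s\colon B\to E$ its section. Then $E$ is equivalent to a finite complex, and $\pi_1E=\mathbb Z^3$.

**2.4 Proposition.** *Let $Z$ be a space, and let $\psi\colon\pi_*E\to\pi_*Z$ be a split monomorphism of Π-algebras. Then no map $\mathbb T\to Z$ induces $\psi$ on $\pi_1$.*

*Proof.* For any space $V$ with a homomorphism $\mathbb Z^3\to\pi_0\mathrm{Aut}_*(V)$, define a $\mathbb Z^3$-module by
$$L(V)=[\Sigma W,V],\qquad \gamma\cdot a=\gamma\circ a\circ\Sigma\gamma^{-1}.$$
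Both $W$ and the $\gamma_j$ are suspensions. So for each invariant class $i\in[W,V]$, translation in the loop space $\mathrm{map}_*(W,V)$ identifies $L(V)$ with the module $\pi_1(\mathrm{map}_*(W,V),i)$, naturally in $V$.

We let $\mathbb Z^3$ act on $W$ by $\rho$, and on $B$, $E$ and $Z$ through their fundamental groups. In the last three cases $L(V)$ is a functor of the Π-algebra $\pi_*V$ and the homomorphism $\mathbb Z^3\to\pi_1V$. Hence $L(E)\to L(Z)$ is a split monomorphism of modules. The section gives a decomposition of modules $L(E)=L(W)\oplus L(B)$.

Since $W$ is a wedge of spheres, the composite $\pi_*W\to\pi_*E\to\pi_*Z$ is induced by a unique class $i\in[W,Z]$. This class is invariant, and by the preceding paragraph
$$i_*\colon L(W)\to L(Z)\ \text{ is a split monomorphism of modules.}\tag{1}$$

Let $I$ be the augmentation ideal of $\mathbb Z[\mathbb Z^3]$. Let $o\in\pi_1\mathrm{Aut}_*(W)=L(W)$ be the clutching class of the family $(W_b)$ along $\omega$. Its image in
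$$H^3(\mathbb T;L(W))=L(W)/I\,L(W)$$
is the obstruction to extending the family over $\mathbb T$ after altering it on the $2$-cells. By Lemma 2.2 and (1),
$$i_*o\notin I\,L(Z).\tag{2}$$

Now suppose that $g\colon\mathbb T\to Z$ induces $\psi$ on $\pi_1$. The spaces $Z_b=(Z,g(b))$ form a pointed family over $\mathbb T$. As $i$ is invariant, its components in the spaces $\mathrm{map}_*(W_b,Z_b)$ form a fibration over $B$. The fiber is connected and simple, with fundamental group $L(Z)$. The family $(Z_b)$ is trivial along $\omega$, so the boundary homomorphism of this fibration satisfies $\partial\omega=\pm i_*o$.

Choose a section of the fibration over the $1$-skeleton. Its obstruction cochain is a module map $c\colon C_2(\widetilde B)\to L(Z)$, and up to sign $\partial\omega$ is the value of $c$ on the Hurewicz image of $\omega$. That image lies in $I\,C_2(\widetilde B)$, because the cellular differentials of $\mathbb T$ vanish. Thus $\partial\omega\in I\,L(Z)$, contradicting (2). ∎

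From now on, write
$$C=E\vee\bigvee_{n\ge2}S^n.$$

**2.5 Corollary.** *Let $X$ have $C$ as a retract, and let $\varphi\colon\pi_*X\to\pi_*Z$ be an isomorphism of Π-algebras. Suppose that $\varepsilon\colon X\to Z$ induces $\varphi$ on $\pi_1$, and $\lambda_n\varphi$ on $\pi_n$ for $n\ge2$, where $\lambda_n\in\mathbb Z$. Then $\lambda_n=1$ for all $n$.*

*Proof.* The map $\varphi^{-1}\varepsilon_*$ is an endomorphism of Π-algebras. The Whitehead product of $S^2$ and $S^n$ has infinite order in $\pi_{n+1}C$, so $\lambda_{n+1}=\lambda_2\lambda_n$. Thus $\lambda_n=\lambda^{n-1}$, where $\lambda=\lambda_2$.

Since $S^3$ is an H-space, a self-map of degree $k$ multiplies $\alpha_1\in\pi_{2p}S^3$ by $k$. For every odd prime $p$ we therefore have
$$\lambda^2\equiv\lambda^{2p-1}\equiv\lambda\pmod p.$$
So $\lambda$ is $0$ or $1$. If $\lambda=0$, then $\varepsilon s\colon B\to Z$ kills $\omega$ and extends over $\mathbb T$. This is impossible by Proposition 2.4. ∎

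## 3 Loose extensions

We shall enlarge a space repeatedly, in such a way that the old fundamental group moves all the new homotopy classes.

**3.1 Definition.** A module $M$ over a group $\pi$ is *loose* if there are a $\pi$-set $J$ and a decomposition $M=\bigoplus_{j\in J}M_j$, with $gM_j=M_{gj}$, such that no element of infinite order fixes a point of $J$.

A map of spaces $K\to K'$ is a *loose extension* if it has a retraction and $\pi_nK'/\pi_nK$ is a loose $\pi_1K$-module for each $n\ge2$.

Direct sums of loose modules are loose, and so are their restrictions to subgroups. In a loose extension, the retraction splits $\pi_nK$ off $\pi_nK'$ as a $\pi_1K$-module. It follows that finite and sequential composites of loose extensions are loose extensions.

Let $A$ be the free abelian group of countably infinite rank.

**3.2 Lemma.** *Let $M$ be a loose $\pi$-module.*

(a) *An element of infinite order in $\pi$ fixes no non-zero element of $M$.*

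(b) *If $\pi=A$, then $H^*(A;M)=0$.*

*Proof.* A torsion-free subgroup $H$ acts freely on $J$, so $M\cong\mathbb Z[H]\otimes N$ as an $H$-module, for some abelian group $N$. Taking $H$ infinite cyclic gives (a).

For (b), the Koszul complex shows that $H^i(\mathbb Z^k;M)=0$ for $i<k$, for each summand $\mathbb Z^k$ of $A$. The Hochschild–Serre spectral sequence gives $H^i(A;M)=0$ for $i<k$, and $k$ is arbitrary. ∎

### 3.3 Homotopy groups of wedges

Let $V=\bigvee_{i\in I}V_i$, and let $n\ge2$. Collapsing $V_i$ defines an idempotent $e_i$ on $\pi_nV$. These idempotents commute, and every element comes from a finite subwedge. Hence
$$\pi_nV=\bigoplus_S\pi_n^SV,\tag{3}$$
where $S$ runs over the finite non-empty subsets of $I$, and
$$\pi_n^SV=\{x: e_ix=0\text{ for }i\in S,\ \ e_ix=x\text{ for }i\notin S\}.$$
We have $\pi_n^{\{i\}}V=\pi_nV_i$. A self-equivalence which permutes the wedge summands permutes the summands of (3) accordingly.

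### 3.4 Centralizing homotopy classes

Given a space $K$ and a family of pointed maps $y\colon S^{n_y}\to K$ with $n_y\ge2$, form the pushout
$$K'=K\ \cup_{\coprod_y S^{n_y}}\ \coprod_y\,(S^1\times S^{n_y}).$$
The projections onto the spheres $S^{n_y}$ define a retraction $K'\to K$. Let $t_y\in\pi_1K'$ be the class of the new circle indexed by $y$. It has infinite order and fixes the class of $y$.

**3.5 Lemma.** *The map $K\to K'$ is a loose extension.*

*Proof.* Let $P_y$ be the fiber of $y$. Taking fibers over $K$ preserves pushouts, so the fiber of $K'\to K$ is
$$V=\bigvee_y\ \bigvee_{P}\ P_+\wedge S^1,$$
where $P$ runs over the components of $P_y$. The $\pi_1K$-module $\pi_nK'/\pi_nK$ is $\pi_nV$, with the monodromy action.

Since $S^{n_y}$ is simply connected, $\pi_1K$ permutes the components of $P_y$ freely. An element of infinite order therefore preserves no finite non-empty set of wedge summands. Now apply (3). ∎

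**3.6 Proposition.** *Let $K'\to X$ be a loose extension. For each $y$ in the family, the elements of $\pi_{n_y}X$ fixed by $t_y$ are exactly the integer multiples of $y$.*

*Proof.* Write $n=n_y$ and $t=t_y$. Let $K_y$ be the result of applying Construction 3.4 to $y$ alone. Then $K'$ is obtained by applying it to $K_y$ and the remaining maps, so $K_y\to X$ is a loose extension. By Lemma 3.2(a), it suffices to find the fixed elements of $\pi_nK_y$.

Put $\pi=\pi_1K$, $M=\pi_nK$ and $\Gamma=\pi*\langle t\rangle$. The space $K_y$ is obtained from $K\vee S^1$ by attaching an $(n+1)$-cell along $(t-1)y$. So $\pi_nK_y$ is the quotient of $\pi_n(K\vee S^1)$ by the $\Gamma$-submodule which this class generates.

The universal cover of $K\vee S^1$ is equivalent to a wedge of copies of $\widetilde K$ indexed by $\Gamma/\pi$, and $\langle t\rangle$ acts freely on this set. By (3),
$$\pi_n(K\vee S^1)=(\mathbb Z\Gamma\otimes_\pi M)\oplus M',$$
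where $M'$ is the sum of the terms with $|S|\ge2$. The module $M'$ has no non-zero $t$-fixed elements, and the attaching class lies in the first summand.

The kernel of the retraction $\Gamma\to\pi$ is free on the elements $g^{-1}tg$, for $g\in\pi$. The kernel of $\mathbb Z\Gamma\to\mathbb Z\pi$ is therefore a free left $\mathbb Z\Gamma$-module on the elements $(t-1)g$. This yields an isomorphism of abelian groups
$$M\oplus(\mathbb Z\Gamma\otimes_{\mathbb Z}M)\xrightarrow{\ \cong\ }\mathbb Z\Gamma\otimes_\pi M,\qquad (m,\ \gamma\otimes m')\mapsto1\otimes m+\gamma(t-1)\otimes m'.$$
After dividing by the relation, we obtain
$$M\oplus(\mathbb Z\Gamma\otimes M/\mathbb Zy),\qquad\text{with}\quad (t-1)(m,z)=\bigl(0,\ 1\otimes\bar m+(t-1)z\bigr).$$
Suppose $(m,z)$ is fixed. Applying the augmentation $\mathbb Z\Gamma\to\mathbb Z$ gives $\bar m=0$, so $m\in\mathbb Zy$. Then $(t-1)z=0$, so $z=0$. ∎

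### 3.7 Commuting groups along a triangulation

Let $K$ be a connected flag simplicial complex with a base vertex. Take a copy $A_v$ of $A$ for each vertex $v$, and put $A_\sigma=\bigoplus_{v\in\sigma}A_v$ for each simplex $\sigma$. Define
$$D(K)=\operatorname*{hocolim}_{\sigma\neq\emptyset}BA_\sigma,$$
the unpointed homotopy colimit over the poset of non-empty simplices.

The base points of the spaces $BA_\sigma$ exhibit $K$ as a retract of $D(K)$. A simplicial map $f$ induces homomorphisms $A_\sigma\to A_{f\sigma}$, given by the identity maps $A_v\to A_{fv}$. Thus the construction, the inclusion and the retraction are natural.

**3.8 Proposition.** *The map $K\to D(K)$ is a loose extension. For each vertex $v$, the group $A_v$ injects into $\pi_1D(K)$, and $\pi_nD(K)$ is a loose $A_v$-module for $n\ge2$.*

*Proof.* Put $\pi=\pi_1K$. The universal cover $\widetilde K$ is again a flag complex, and $D(\widetilde K)$ is a $\pi$-covering of $D(K)$. Let $G$ be the group generated by the $A_v$, for $v$ a vertex of $\widetilde K$, subject to the relations that the groups at adjacent vertices commute.

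If we also allow the empty simplex in the homotopy colimit, we obtain
$$D(\widetilde K)\cup_{\widetilde K}\mathrm{Cone}(\widetilde K).$$
This is equivalent to the union of the tori $BA_\sigma$, which is the Salvetti complex of the right-angled Artin group $G$. It is therefore a $K(G,1)$: see [CD] for finitely generated groups, and pass to a union. Since $\widetilde K$ is simply connected, $\pi_1D(\widetilde K)=G$. Hence $\pi_1D(K)=G\rtimes\pi$. Each $A_v$ is a retract of $G$, so it injects.

Let $U$ be the universal cover of $D(K)$. The inclusion $\widetilde K\to D(\widetilde K)$ has one lift $g\widetilde K\to U$ for each $g\in G$. Coning off all these lifts gives a contractible space, so
$$\bigoplus_{g\in G}\widetilde H_*(g\widetilde K)\cong\widetilde H_*(U).$$
All the spaces here are simply connected. The lifts thus determine, up to homotopy, an equivalence
$$\bigvee_{g\in G}g\widetilde K\xrightarrow{\ \simeq\ }U.$$
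The deck transformations permute the summands. On the indexing set $G$, the group $G$ acts by translation and $\pi$ acts by automorphisms.

Each $A_v$ acts freely on $G$, so $\pi_nU$ is a loose $A_v$-module by (3).

The summand of (3) indexed by $\{1\}$ is $\pi_nK$. It remains to show that an element $h\in\pi$ of infinite order preserves no other finite non-empty subset of $G$. If it did, some positive power of $h$ would fix an element $g\ne1$. That power would preserve the set of vertices $v$ such that killing $A_v$ changes $g$. This set is finite and non-empty, which is impossible since $\pi$ acts freely on $\widetilde K$. ∎

## 4 Π-rigid spaces and diagrams

We can now state the main result in full. Its proof is completed in 4.5.

**4.1 Theorem.** *Every diagram $Y\colon\mathbb D\to\mathcal T$ is a retract of a diagram $X\colon\mathbb D\to\mathcal T$ with the following properties.*

(a) *Each $X(d)$ is Π-rigid.*

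(b) *Let $Z\colon\mathbb D\to\mathcal T$ be a diagram, and let $\varphi\colon\pi_*X\to\pi_*Z$ be an isomorphism of diagrams of Π-algebras. Then there is an equivalence $X\to Z$ of diagrams of unpointed spaces whose component at each $d$ is freely homotopic to the pointed equivalence inducing $\varphi_d$.*

### 4.2 The construction

Start with $K_0(d)=Y(d)\vee C$. Define diagrams $K_0\to K_1\to K_2\to\cdots$ by alternating two steps.

1. Represent $K_{2i}$ by a strict diagram of pointed topological spaces. Obtain $K_{2i+1}(d)$ by applying Construction 3.4 to *all* continuous pointed maps $S^n\to K_{2i}(d)$, for all $n\ge2$. This is functorial in $d$.
2. Represent $K_{2i+1}$ by a strict diagram of pointed flag complexes and simplicial maps, and put $K_{2i+2}=D(K_{2i+1})$. Such a representative exists because every space is naturally weakly equivalent to the order complex of a poset [dH].

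Let $X$ be the colimit. Each step has a natural retraction, so $Y$ is a retract of $X$, and $C$ is a retract of each $X(d)$. By Lemma 3.5 and Proposition 3.8, every map $K_i(d)\to X(d)$ is a loose extension.

**4.3 Lemma.** *For every morphism $f\colon d\to e$ of $\mathbb D$ and every $n\ge2$, the cohomology with local coefficients*
$$H^*\bigl(X(d);\,X(f)^*\pi_nX(e)\bigr)$$
*vanishes in all degrees.*

*Proof.* Write $M=\pi_nX(e)$, and fix $i\ge0$. Let $v$ be a vertex of $K_{2i+1}(d)$. The map induced by $f$ carries $A_v$ isomorphically onto $A_{fv}$.

As a module over $A_{fv}$, the group $M$ is the sum of $\pi_nK_{2i+2}(e)$ and $M/\pi_nK_{2i+2}(e)$. The first summand is loose by Proposition 3.8. The second is loose because $K_{2i+2}(e)\to X(e)$ is a loose extension. So $H^*(A_v;M)=0$ by Lemma 3.2(b).

For each non-empty simplex $\sigma$, the group $A_\sigma$ has some $A_v$ as a normal subgroup. Hence $H^*(A_\sigma;M)=0$. The cochain complex of $K_{2i+2}(d)$ with coefficients in $M$ is thus a homotopy limit of acyclic complexes, and is acyclic. Taking the homotopy limit over $i$ gives the result. ∎

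**4.4 Lemma.** *For $n\ge2$, every endomorphism of the $\pi_1X(d)$-module $\pi_nX(d)$ is multiplication by an integer.*

*Proof.* Let $u$ be an endomorphism. Each $y\in\pi_nX(d)$ is represented by a map into some $K_{2i}(d)$. The corresponding element $t_y$ fixes $y$, and hence fixes $u(y)$. Proposition 3.6 gives
$$u(y)\in\mathbb Zy\quad\text{for all }y.$$

Since $S^n$ is a retract of $X(d)$, we may write $\pi_nX(d)=\mathbb Z\iota\oplus N$, with $\iota$ of infinite order. Let $u(\iota)=\lambda\iota$. For $y\in N$ we have $u(y)\in N$, and
$$\lambda\iota+u(y)=u(\iota+y)=\mu(\iota+y)$$
for some integer $\mu$. Comparing components gives $\mu=\lambda$ and $u(y)=\lambda y$. ∎

### 4.5 Proof of Theorem 4.1

(a) Write $X$ for $X(d)$, and let $\varphi\colon\pi_*X\to\pi_*Z$ be an isomorphism. It determines a pointed map $X\to B\pi_1Z$. Consider the space $\mathcal L$ of unpointed lifts of this map to $Z$.

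We lift successively through the Postnikov tower of $Z$. At the stage with fiber $K(\pi_nZ,n)$, the obstruction to a lift lies in $H^{n+1}(X;\pi_nZ)$. When it vanishes, the homotopy groups of the space of lifts are the groups $H^{n-j}(X;\pi_nZ)$. The isomorphism $\varphi$ identifies the local system $\pi_nZ$ with $\pi_nX$, so all these groups vanish by Lemma 4.3. Thus $\mathcal L$ is the limit of a tower of contractible spaces, and is contractible.

The space of pointed maps $X\to B\pi_1Z$ is homotopically discrete. So the space of pointed maps $X\to Z$ inducing $\varphi$ on $\pi_1$ is the fiber of evaluation at the base point, $\mathcal L\to\widetilde Z$. This fiber is equivalent to $\Omega\widetilde Z$, and is therefore non-empty and connected. There is thus exactly one pointed homotopy class $\varepsilon\colon X\to Z$ inducing $\varphi$ on $\pi_1$.

On each $\pi_nX$ with $n\ge 2$, the map $\varphi^{-1}\varepsilon_*$ is an endomorphism of $\pi_1X$-modules. It is a scalar by Lemma 4.4, and this scalar is $1$ by Corollary 2.5. Hence $\varepsilon_*=\varphi$.

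(b) Now $\varphi$ determines a map of diagrams $X\to B\pi_1Z$. Its space of unpointed lifts to $Z$ is a homotopy limit over the twisted arrow category of $\mathbb D$ (see Dwyer and Kan [DK]). The term at $f\colon d\to e$ is the space of lifts of $X(d)\to B\pi_1Z(e)$ to $Z(e)$. By Lemma 4.3 and the argument above, each term is contractible.

So a lift exists. Its component at $d$ is a point of the space $\mathcal L$ of part (a), and is therefore freely homotopic to the equivalence inducing $\varphi_d$. ∎

In [BJT1, 7.1], realizing a morphism between *given* spaces is distinguished from realizing it together with its source and target. The first problem is now a special case of the second.

**4.6 Corollary.** *Let $Y$ and $Y'$ be spaces, and let $\psi\colon\pi_*Y\to\pi_*Y'$ be a morphism of Π-algebras. There is a morphism between uniquely realizable Π-algebras which is realizable as a diagram if and only if $\psi$ is induced by a map $Y\to Y'$.*

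*Proof.* Choose retraction diagrams $Y\xrightarrow{i}X\xrightarrow{r}Y$ and $Y'\xrightarrow{i'}X'\xrightarrow{r'}Y'$, with $X$ and $X'$ Π-rigid. Consider the morphism $i'_*\psi r_*$. If $g$ induces $\psi$, then $i'gr$ realizes this morphism. Conversely, by rigidity any realization gives a map $f\colon X\to X'$ inducing it, and then $r'fi$ induces $\psi$. ∎

## 5 Rectification as a realization problem

For a simplicial set $Q$ and an $\infty$-category $\mathcal C$, let $\mathrm{Map}(Q,\mathcal C)$ be the space of functors and natural equivalences. The *realization space* $\mathrm{Real}(\Lambda)$ of a diagram $\Lambda\colon Q\to\Pi\text{-}\mathrm{Alg}$ is the fiber over $\Lambda$ of
$$\pi_*\colon\mathrm{Map}(Q,\mathcal T)\to\mathrm{Map}(Q,\Pi\text{-}\mathrm{Alg}).$$
Its points are diagrams $\Phi$ of spaces equipped with an isomorphism $\varphi\colon\Lambda\to\pi_*\Phi$.

**5.1 Theorem.** *Let $\mathcal K$ be a small full subcategory of $\mathcal T$ which contains every countable complex up to equivalence. Then the realization space of $\pi_*\colon\mathcal K\to\Pi\text{-}\mathrm{Alg}$ is contractible.*

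*Proof.* The inclusion $j\colon\mathcal K\to\mathcal T$ is one realization. Let $(\Phi,\varphi)$ be any other. We must show that the space of natural transformations $j\to\Phi$ inducing $\varphi$ is contractible.

Let $\mathcal F\subseteq\mathcal K$ consist of the finite wedges of circles. It is equivalent to the category of finitely generated free groups. Since simplicial groups model $\mathcal T$, the restricted Yoneda functor from $\mathcal T$ to presheaves on $\mathcal F$ is fully faithful (see Badzioch [Ba] or [Lu, 5.5.9.3]). Hence $j$ is left Kan extended from $\mathcal F$, and restriction gives an equivalence
$$\mathrm{Nat}(j,\Phi)\simeq\mathrm{Nat}(j|_{\mathcal F},\Phi|_{\mathcal F}).$$
Both functors on the right take aspherical values. That space is therefore the discrete set of natural homomorphisms $\pi_1\to\pi_1\Phi$ on $\mathcal F$. So, up to a contractible choice, there is a unique $\varepsilon\colon j\to\Phi$ inducing $\varphi$ on the fundamental groups of objects of $\mathcal F$.

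It remains to show that $\varepsilon_*=\varphi$. The natural endomorphism $\varphi^{-1}\varepsilon_*$ of $\pi_n$ is determined by its value on the generator of $\pi_nS^n$. It is thus the identity for $n=1$, and multiplication by an integer $\lambda_n$ for $n\ge2$. Applying Corollary 2.5 to $\varepsilon_C\colon C\to\Phi(C)$ gives $\lambda_n=1$. ∎

**5.2 Theorem.** *Let $Q$ be a simplicial set, and let $P$ be a simplicial subset containing its $1$-skeleton. Let $G\colon P\to\mathcal T$ be a diagram such that $\pi_*G$ extends to a diagram $\Lambda$ on $Q$. Then there are a small category $\mathbb E$ and a diagram $\Theta\colon\mathbb E\to\Pi\text{-}\mathrm{Alg}$ such that $\mathrm{Real}(\Theta)$ is equivalent to the space of extensions of $G$ to $Q$.*

*Proof.* Choose $\mathcal K$ as in Theorem 5.1, containing the image of $G$, and form the pushout of simplicial sets
$$R=\mathcal K\amalg_PQ.$$
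The diagrams $\pi_*|_{\mathcal K}$ and $\Lambda$ glue to a diagram $\Theta'$ on $R$. Since $P\to Q$ is a monomorphism, there is a homotopy pullback
$$\mathrm{Real}(\Theta')\simeq\mathrm{Real}(\pi_*|_{\mathcal K})\times_{\mathrm{Real}(\Lambda|_P)}\mathrm{Real}(\Lambda).$$
By Theorem 5.1, this is the fiber of $\mathrm{Real}(\Lambda)\to\mathrm{Real}(\Lambda|_P)$ over $G$.

Restriction of diagrams of Π-algebras from $Q$ to $P$ is fully faithful, because $P$ contains all vertices and edges. This fiber is therefore also the fiber of $\mathrm{Map}(Q,\mathcal T)\to\mathrm{Map}(P,\mathcal T)$ over $G$, which is the space of extensions.

Finally, let $\mathbb E$ be the category of simplices of $R$. The last vertex map $N\mathbb E\to R$ is a localization at the morphisms which preserve last vertices [Ci, 7.3.15]. That is, diagrams on $R$ are the same as diagrams on $\mathbb E$ which invert these morphisms. Let $\Theta$ be the pullback of $\Theta'$ to $\mathbb E$. Every realization of $\Theta$ inverts these morphisms, by Whitehead's theorem. Hence $\mathrm{Real}(\Theta)\simeq\mathrm{Real}(\Theta')$. ∎

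**5.3 Corollary.** *For every $F\colon\mathbb D\to\mathrm{ho}\,\mathcal T$ there is a diagram of Π-algebras $\Theta$ which is realizable if and only if $F$ is rectifiable.*

*Proof.* Let $Q$ be the nerve of $\mathbb D$, let $P$ be its $1$-skeleton, and let $G$ consist of representatives of the maps of $F$. An extension of $G$ is a coherent lift of $F$, and so gives a rectification. Conversely, the restriction of any rectification to $P$ is equivalent to $G$, since $P$ is $1$-dimensional. Hence $G$ extends. Now apply Theorem 5.2. ∎

This completes the proof of Theorem 1.5. In particular, the André–Quillen obstruction theory of [BJT1, Theorems 6.3 and 6.4], applied to $\Theta$, is an obstruction theory for rectifying $F$. This holds for arbitrary $F$, whereas the reduction in [BJT1, Remark 1.12] concerns diagrams whose non-terminal objects are wedges of spheres.

**5.4 Remark.** The torsion used in Section 2 cannot be dispensed with. For simply connected rational spaces, Quillen's theory [Qu] gives a second functorial realization of $\pi_*$. It sends a space to the one modelled by its homotopy Lie algebra with zero differential. Thus the rational analogue of Theorem 5.1 is false.
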